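\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ee}{\mathbf{e}}

\title[Quantum variance at arbitrary level]{Quantum variance on definite quaternion algebras: arbitrary levels and the exact rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quantum variance of the newforms of level $M$ on a definite quaternion algebra over $\Q$. For $M=4^N$, Nelson found a main term of size $M^{1/2}$ with error $O(\log M)$, and predicted a nonzero secondary term. We show that there is none: along the powers of any prime the error is $O(\exp(-cM^{1/2}))$, and in Nelson's case we compute its leading term. For arbitrary $M$ we prove a formula with error $O(M^\eps)$. At squarefree level this gives the Lindel\"of bound on average for $L(\ad\varphi\times\Psi,\frac12)$.
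\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\F$ be a family of $L^2$-normalized eigenfunctions whose masses $\mu_\varphi=|\varphi|^2$ equidistribute on average. Its \emph{quantum variance} is the bilinear form
\[
(\Psi,\Psi')\mapsto\sum_{\varphi\in\F}\mu_\varphi(\Psi)\mu_\varphi(\Psi')
\]
on observables of mean zero. On the modular surface its asymptotics were found by Luo--Sarnak \cite{LS} and Sarnak--Zhao \cite{SZ}.

The first compact quotient was treated by Nelson \cite{N1}, by means of the theta correspondence. He considered the newforms of level $4^N$ on the definite quaternion algebra of discriminant $23$, and proved that their normalized variance converges at the rate $O(N2^{-N})$. He expected a nonzero secondary term of size $2^{-N}$ \cite[\S6.5]{N1}. The sequel \cite{N2} obtains the same rate for $p$-adic microlocal lifts, and \cite{N3} treats compact hyperbolic surfaces with a power saving.

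In all of these works the family has size about $C^{1/2}$, where $C$ is the conductor of the associated triple product $L$-functions. Smaller families are harder. For Maass forms with spectral parameter in $[T,T+\Delta]$, sharp upper bounds are known for $\Delta\geq T^{1/5}$ \cite{KY,WWZ}. The newforms of prime level form a family of size $C^{1/4}$, which corresponds to $\Delta=1$.

This article determines the true rate of convergence in Nelson's theorem and extends the theorem to all levels.

\subsection{Statement of main result}
Terminology is reviewed in \S\ref{sec:prelim}. Fix a definite quaternion algebra $B/\Q$ of discriminant $d_B$, and let $\mathbf Y$ be the class set of a maximal order. Let $(\Psi_k)$ be an orthonormal basis of real Hecke eigenfunctions of mean zero on $\mathbf Y$. Write $T_n\Psi_k=a_k(n)\Psi_k$ and $L(\Psi_k,s)=\sum a_k(n)n^{-s-1/2}$.

For $M$ coprime to $d_B$, let $\F_M$ be the set of $L^2$-normalized balanced newforms of level $M$. It is in bijection with the set of weight $2$ newforms on $\Gamma_0(d_BM)$. With the weights $\iota_\varphi:=L^{(M)}(\ad\varphi,1)$, put
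\[
\V_M^{kl}:=\sum_{\varphi\in\F_M}\iota_\varphi\,\mu_\varphi(\Psi_k)\mu_\varphi(\Psi_l).
\]
The main term will be
\[
\mathcal W_M^{kl}:=\delta_{kl}\,2\pi^2L(\Psi_k,\tfrac12)\prod_{p\mid d_B}\frac{1+a_k(p)}{p}\prod_{p^n\| M}\gamma_k(p^n),
\]
where, with $a=a_k(p)$,
\begin{align*}
\gamma_k(p)&=\frac{(p-1)^3(p+1)\bigl((p+1)^2-a^2\bigr)}{p^3(p^3+1-pa)},\\
\gamma_k(p^2)&=p^{-3}(p-1)\bigl((2p-1)(p+1-a)+(p-2)(p^2-1)\bigr),\\
\gamma_k(p^{2N+1})&=p^{N-4}(p-1)^2\bigl((p+1)^2-a^2\bigr)&&(N\geq1),\\
\gamma_k(p^{2N})&=p^{N-5}(p-1)^2\bigl(2p(p+1-a)+(p-1)(p^2-1)\bigr)&&(N\geq2).
\end{align*}
If $M_1^2$ is the largest square dividing $M$, then $\prod\gamma_k(p^n)=M_1M^{o(1)}$.

\begin{theorem}[Main result]\label{thm:main}~
\begin{enumerate}
\item[(i)] {\bf Arbitrary levels.} For all $M$ coprime to $d_B$,
\[
\V_M^{kl}=\mathcal W_M^{kl}+O_{B,\eps}(M^\eps).
\]
\item[(ii)] {\bf Absence of lower order terms.} For each prime $p\nmid d_B$ there is $c>0$ such that, for $M=p^n$,
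\[
\V_M^{kl}=\mathcal W_M^{kl}+O_{B,p}\bigl(\exp(-cM^{1/2})\bigr).
\]
\item[(iii)] {\bf The exact rate.} Let $d_B=23$, so that $k,l\in\{1,2\}$ and $a_k(2)=(-1\pm\sqrt5)/2$. Take $\Psi_k$ positive at the class with six units. Put $\eta:=\pi/(8\sqrt{23})$ and $b_k:=(2-a_k(2))/\sqrt{8+a_k(2)}>0$. Then
\[
2^{-N}\V^{kl}_{4^N}=\delta_{kl}\frac{\pi^2(15-4a_k(2))}{184}L(\Psi_k,\tfrac12)
+\frac{\pi^3b_kb_l}{2\cdot23^{3/2}}\,e^{-\eta2^N}+O\bigl(e^{-\sqrt2\,\eta2^N}\bigr).
\]
\end{enumerate}
\end{theorem}

The left side of (iii) is the quantity $2^NV_N^{kl}$ of \cite[Theorem 1]{N1}.\footnote{The limit is stated there with $69$ in place of $184$. In the final computation of \cite[\S12]{N1}, the substitution for $\kappa_0^2$ introduces a factor $\zeta_2(1)\zeta_2(2)=8/3$ that is not in the definition of $\kappa_0$. Without it the two constants agree.} Thus the predicted secondary term vanishes, the error $O(N2^{-N})$ improves to $O(e^{-\eta2^N})$, and the new bound is sharp in every entry.

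Part (i) is an asymptotic formula with a power saving as soon as $M_1\geq M^\delta$ for some fixed $\delta>0$. Since $\iota_\varphi=M^{o(1)}$ \cite{HL}, it gives for every $M$
\begin{equation}\label{eq:upper}
\sum_{\varphi\in\F_M}\mu_\varphi(\Psi_k)^2\ll M_1M^\eps.
\end{equation}

\subsection{Application to moments of $L$-functions}
Suppose that $M$ is squarefree and $a_k(p)=1$ for all $p\mid d_B$. In Ichino's formula \cite{Ich}, the normalized local integral at $p\mid M$ equals $1/p$ \cite{N7}, so
\[
\mu_\varphi(\Psi_k)^2=M^{-1+o(1)}L(\Psi_k,\tfrac12)L(\ad\varphi\times\Psi_k,\tfrac12).
\]
Hence \eqref{eq:upper} has the following consequence.

\begin{corollary}
Assume that $a_k(p)=1$ for all $p\mid d_B$ and that $L(\Psi_k,\frac12)\neq0$. For squarefree $M$ coprime to $d_B$,
\[
\sum_{\varphi\in\F_M}L(\ad\varphi\times\Psi_k,\tfrac12)\ll M^{1+\eps}.
\]
\end{corollary}

The analogue for an Eisenstein series is the second moment bound of Iwaniec--Michel \cite{IM}, which relies on the factorization of the $L$-function. The analogue for a fixed Maass cusp form is described in \cite[\S1.2]{N6} as apparently out of reach.

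\subsection{Application to quantum unique ergodicity}
Let $\mu$ be the invariant probability measure on $\mathbf Y$. For squarefree $M$, the bound \eqref{eq:upper} shows that $\|\mu_\varphi-\mu\|\leq M^{-\delta}$ for all but $O(M^{2\delta+\eps})$ of the $M^{1+o(1)}$ newforms. In particular, at most $M^{o(1)}$ of them stay a fixed distance from $\mu$.

\subsection{Method}
We keep the framework of \cite{N1}. The variance is written in terms of inner products $\langle\theta_1h_1,\theta_2h_2\rangle$, where the $\theta_i$ are unary theta functions and the $h_i$ are weight $3/2$ lifts of the observables. These are compared with $\langle\theta_1,\theta_2\rangle\langle h_1,h_2\rangle$. We add two observations.

The first concerns prime powers. There $\theta_i$ is a sum over $p$-adic \emph{units}, and for units the congruence $m^2\equiv n^2$ has essentially only the solutions $m\equiv\pm n$. Consequently the relevant average of $\theta_1\overline{\theta_2}$ is constant up to a sum of very small Gaussians. No spectral decomposition is needed.

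The second concerns general levels, where $h_i$ is no longer a translate of a fixed form. Since $|\theta_i|^2$ grows like $y^{1/2}$, we must control $h_i$ high in the cusps. We show that the average of $|h_i|^2$ over a maximal compact subgroup is essentially $O(y^{1/2}\|h_i\|^2)$, whatever the local data. The Hecke relations connect a Fourier coefficient only to its square multiples, but that is exactly enough for the exponent $1/2$. The idea of bounding mass in the cusp by Hecke relations goes back, in integral weight, to Soundararajan \cite{So}.

\subsection{Further perspectives}
One would like an asymptotic formula along every sequence $M\to\infty$. We do not obtain this when $M_1=M^{o(1)}$, for instance at prime level; there part (i) is only an upper bound. Our approach would require equidistribution of the masses $|h_i|^2$. For the analogous problem in the weight aspect, under GRH, see \cite{LR}. As in \cite{N1}, and unlike \cite{N2,N3}, we work over $\Q$ and with observables on the base $\mathbf Y$.

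\section{Preliminaries}\label{sec:prelim}

\subsection{Generalities}
Let $R\subset B$ be a maximal order. A hat denotes finite adelic completion, and a superscript $0$ denotes trace zero. For $p\nmid d_B$ identify $R_p=M_2(\Z_p)$. Put $\mathbf X:=B^\times\backslash\hat B^\times/\hat\Q^\times$. Let $K=\prod K_p$ be the image of $\hat R^\times$, with each $K_p$ of volume one. A point $E$ of $\mathbf Y=\mathbf X/K$, with maximal order $R_E$, then has mass $1/w_E$, where $w_E=\frac12\#R_E^\times$. This is the normalization of \cite{N1}.

For $p^n\|M$, a balanced newform is invariant under the subgroup of $K_p$ whose upper right and lower left entries are divisible by $p^{\lfloor n/2\rfloor}$ and $p^{\lceil n/2\rceil}$. It is invariant under $K_p$ for $p\nmid M$. We put $\mu_\varphi(\Psi):=\int_{\mathbf X}\Psi|\varphi|^2$.

Implied constants may depend on $B$ and $\eps$, and $\eps$ may change between occurrences. We use freely the bound $|a(p)|\leq2\sqrt p$ for weight $2$ eigenforms and the bound $\prod_{p\mid Q}O(1)\ll Q^\eps$.

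\subsection{Harmonic weights}
Write $z=x+iy$ and $q=e(z)=e^{2\pi iz}$. Modular forms of weight $w$ include the factor $y^{w/2}$, and integrals over congruence quotients use the probability measure. Let $\Phi_\varphi$ be the normalized newform of level $d_BM$ attached to $\varphi\in\F_M$, and let $S$ be the set of primes dividing $d_BM$. The Rankin--Selberg method gives
\begin{equation}\label{eq:kappa}
\|\Phi_\varphi\|^2=\kappa\iota_\varphi,\qquad
\kappa:=\frac{\prod_{p\in S}(1-1/p)\prod_{p\|M}\zeta_p(2)}{16\pi^2\zeta^{(S)}(2)}=M^{o(1)}.
\end{equation}

\subsection{Theta functions}
For Schwartz--Bruhat functions $\phi,\phi',\phi''$ on $\hat B,\hat\Q,\hat B^0$, set
\begin{gather*}
F_k(\phi):=y\int_{\mathbf X}\Psi_k(g)\sum_{\alpha\in B}\phi(g^{-1}\alpha g)q^{\nr\alpha}\,dg,\qquad
\theta(\phi'):=y^{1/4}\sum_{m\in\Q}\phi'(m)q^{m^2},\\
h_k(\phi''):=y^{3/4}\int_{\mathbf X}\Psi_k(g)\sum_{\beta\in B^0}\phi''(g^{-1}\beta g)q^{\nr\beta}\,dg.
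\end{gather*}
Local components that are not displayed are the characteristic functions of $R_p$, $\Z_p$ or $R_p^0$. The forms $F_k$ and $h_k$ are cuspidal, and $F_k(\phi'\otimes\phi'')=\theta(\phi')h_k(\phi'')$.

Viewed adelically, these maps are equivariant for the Weil representations $\omega$ of $\SL_2(\hat\Q)$ or its double cover. The upper unipotent $n(b)$ multiplies by $\psi_p(b\nr)$, with $\psi_p$ the standard unramified character. The element $t(a)=\diag(a,a^{-1})$ acts by $\phi\mapsto|a|^{\dim/2}\phi(a\,\cdot)$, and the Weyl element $w$ acts by the Fourier transform. The last two formulas hold up to roots of unity, which are trivial on $B_p$ for $p\nmid d_B$. The lower unipotent $n^-(c)$ multiplies the Fourier transform by $\psi_p(-c\nr)$.

Fix $k,l$. We define three $\SL_2(\hat\Q)$-invariant sesquilinear forms:
\begin{align*}
\mathcal H(\phi_1,\phi_2)&:=\langle F_k(\phi_1),F_l(\phi_2)\rangle,\\
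\mathcal M(\phi_1'\otimes\phi_1'',\phi_2'\otimes\phi_2'')&:=\langle\theta(\phi_1'),\theta(\phi_2')\rangle\langle h_k(\phi_1''),h_l(\phi_2'')\rangle,\\
\mathcal E&:=\mathcal H-\mathcal M.
\end{align*}

Let $Q$ be a multiple of $2d_B$. A function on $\hat B$ has \emph{complexity} $Q$ if it is supported on $Q^{-1}\hat R$ and periodic modulo $Q\hat R$, and similarly on $\hat B^0$ and $\hat\Q$. An element $g\in\SL_2(\hat\Q)$ has complexity $Q$ if $Qg$ is integral. If $g$ and $\phi$ have complexity $Q$, then $\omega(g)\phi$ has complexity $Q^{O(1)}$.

\subsection{The tree}
Let $p\nmid d_B$. The maximal orders $\mathcal O_v\subset B_p$ are the vertices of a $(p+1)$-regular tree with origin $R_p$. Let $|v|$ be the distance to the origin. If $f$ is invariant under conjugation by $K_p$, let $f^v$ be its conjugate centred at $v$. Replacing a local component $f$ by $\sum_{|v|=1}f^v$ multiplies $F_k$ or $h_k$ by $a_k(p)$.

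Let $\Xi_k$ be the spherical function with adjacency eigenvalue $a=a_k(p)$, so that
\begin{equation}\label{eq:Z}
Z(X):=\sum_v\Xi_k(v)X^{|v|}=\frac{1-X^2}{1-aX+pX^2}.
\end{equation}
It is dominated by the spherical function $\Xi$ with eigenvalue $2\sqrt p$, which satisfies $p^{-|v|/2}\leq\Xi(v)\leq(|v|+1)p^{-|v|/2}$.

\subsection{The Rallis inner product formula}
Give $R_p$ and $R_p^0$ volume one. For invariant functions on $B_p$ or $B_p^0$, put
\[
[f,f']_k:=\sum_v\Xi_k(v)\int f^v\overline{f'},\qquad\|f\|^2:=\max_k\,[f,f]_k.
\]
These forms are positive semidefinite and $\omega$-invariant. For $p\mid d_B$, let $\|f\|$ be the $L^2$-norm.

We use the Rallis inner product formula \cite{GT}, as specialized in \cite[\S5.2 and \S\S12.3--12.5]{N1}. First, if $\phi''=\otimes u_p$ has complexity $Q$, then
\begin{equation}\label{eq:hnorm}
\|h_k(\phi'')\|\ll Q^\eps\prod_{p\mid Q}\|u_p\|.
\end{equation}
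Second, suppose that $\phi_{i,p}=1_{R_p}$ for $p\nmid M$, and that every $\phi_{i,p}$ is invariant under $\alpha\mapsto\alpha-\tr\alpha$. Then
\begin{equation}\label{eq:rallis}
\mathcal M(\phi_1,\phi_2)=\delta_{kl}\frac{L^{(S)}(\Psi_k,\frac12)}{2\zeta^{(S)}(2)}\prod_{p\mid d_B}\frac{1+a_k(p)}p\prod_{p\mid M}[\phi_{1,p},\phi_{2,p}]_k.
\end{equation}

\section{Reduction of the proof of the main result}\label{sec:reduction}

Let $p\nmid d_B$. For $\alpha\in B_p$, the set $\mathcal T(\alpha):=\{v:\alpha\in\mathcal O_v\}$ is a subtree. Let $\Fix_{a,b}(\alpha)$ be the number of pairs $v,v'\in\mathcal T(\alpha)$ at distance $a+b$ with $|v|=a$ and $|v'|=b$. Put $f_0:=1_{R_p}$ and $f_1:=\Fix_{0,1}-2f_0$. For $n\geq2$ and $(a,b)=(\lfloor n/2\rfloor,\lceil n/2\rceil)$, put
\[
f_n:=\Fix_{a,b}-\Fix_{a-1,b}-\Fix_{a,b-1}+\Fix_{a-1,b-1}.
\]
Write $f_n^\times:=f_n1_{R_p^\times}$.

For $r\geq1$ let $U_r:=\diag(r,1)^{-1}\SL_2(\hat\Z)\diag(r,1)$. Let $\ee$ and $\ee'$ denote averaging over the $p$-components of $U_1$ and $U_p$. Put $\nu_k:=a_k(p)/(p+1)$. For $p^n\|M$, define a formal sum of pairs of functions by
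\[
\Omega_p:=\begin{cases}
(f_n^\times,f_n^\times)&\text{if }n\geq2,\\
(f_1,f_1)-(1-\nu_k)(1-\nu_l)\sum_{i\geq0}\bigl((\ee\ee')^if_0,f_0\bigr)&\text{if }n=1.
\end{cases}
\]
We evaluate $\mathcal H,\mathcal M,\mathcal E$ on $\Omega:=\otimes_{p\mid M}\Omega_p$ term by term. Part (i) of Theorem \ref{thm:main} follows from three assertions, in each of which the series converges absolutely:
\begin{align}
\mathcal H(\Omega)&=4\kappa\V_M^{kl},\label{eq:alg}\\
\mathcal M(\Omega)&=4\kappa\mathcal W_M^{kl},\label{eq:mt}\\
\mathcal E(\Omega)&\ll M^\eps.\label{eq:an}
\end{align}
They are proved in \S\ref{sec:alg}, \S\ref{sec:mt} and \S\S\ref{sec:cusp}--\ref{sec:an}. Parts (ii) and (iii) are proved in \S\ref{sec:pp}, which does not use \eqref{eq:an}.

\section{Counting fixed vertices}

Each $f_n$ is supported on $R_p$ and invariant under translation by $\Z_p$. The $p^3$ classes in $R_p/(\Z_p+pR_p)$ are of four types, according to the number of eigenlines modulo $p$:
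\[
\begin{array}{l|cccc}
\text{eigenlines}&p+1&2&1&0\\ \hline
\text{number of classes}&1&p(p^2-1)/2&p^2-1&p(p-1)^2/2\\
\text{proportion of units}&1-1/p&1-2/p&1-1/p&1\\
f_1&p-1&0&-1&-2\\
f_2&p^2-p-1&-1&-1&1
\end{array}
\]
Put $\tilde f_2:=f_2+p^{-1}f_0$, and $\tilde f_n:=f_n$ for $n\geq3$. The next lemma extends the calculation of \cite[\S9]{N1}, where $p=2$ and $n$ is even.

\begin{lemma}\label{lem:tree}
We have $f_3=\sum_{|v|=1}f_1f_1^v$. For $n\geq4$, the function $f_n$ is supported on $\Z_p+pR_p$, and $f_n(p\alpha)=p^2\tilde f_{n-2}(\alpha)$ for $\alpha\in R_p$.
\end{lemma}

\begin{proof}
Let $v\in\mathcal T(\alpha)$ be a neighbour of the origin. Suppose that the origin and $v$ have $A$ and $A'$ further neighbours in $\mathcal T(\alpha)$. Then $v$ contributes $AA'-A-A'+1=f_1(\alpha)f_1^v(\alpha)$ to $f_3(\alpha)$.

For a neighbour $u$ of the origin and $a\geq1$, let $N_u(a)$ count the $v\in\mathcal T(\alpha)$ with $|v|=a$ in the direction of $u$. Put $N_u(0):=1/p$ and $\delta_u(a):=N_u(a)-N_u(a-1)$. Expanding the product shows that, for all $n\geq2$,
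\[
\tilde f_n(\alpha)=\sum_{u\neq u'}\delta_u(\lfloor n/2\rfloor)\,\delta_{u'}(\lceil n/2\rceil).
\]
If $\alpha$ is not scalar modulo $p$, then $\mathcal T(\alpha)$ is a line or contains at most one neighbour of the origin. So at most one $u$ has $\delta_u(a)\neq0$ for some $a\geq2$, and $f_n(\alpha)=0$ for $n\geq4$. Finally, $\mathcal T(p\alpha)$ is the $1$-neighbourhood of $\mathcal T(\alpha)$. Hence $N_u(a;p\alpha)=pN_u(a-1;\alpha)$ for $a\geq1$, which gives the last assertion.
\end{proof}

In particular, for $n\geq3$ every element of the support of $f_n$ has a repeated eigenvalue modulo $p$.

\section{Proof of the algebraic input}\label{sec:alg}

\subsection{Pretrace formula}
Let $\phi$ have components $f_1$ at $p\|M$ and $f_n^\times$ at $p^n\|M$, $n\geq2$. Let $f$ be its restriction to $\prod_{p\mid M}K_p$, acting on $L^2(\mathbf X)$ by convolution. For $(m,M)=1$, the $m$th coefficient of $\frac12F_k(\phi)$ is the trace of $\Psi_k\circ T_m\circ f$, as in \cite[\S7]{N1}.

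On $K_p$, the function $\Fix_{a,b}$ is the conjugation average of the idempotent attached to the stabilizer of one pair $(v,v')$. Since $\Psi_k$ is $K$-invariant, the averaging does not change the trace. One-dimensional representations contribute nothing, because $\int\Psi_k=0$. Let $\pi_p$ be generic and $p^n\|M$. The combination of idempotents underlying $f_n$ projects onto the balanced newvector if $\pi_p$ has conductor $p^n$, and it vanishes if the conductor is larger.

For $n\geq3$ it also vanishes if the conductor is smaller; this is the main local result of \cite{N4}. For $n=2$ the averaged operator has the same property. Indeed, $f_2^\times$ is the virtual character
\[
\mathrm{Ind}_{\text{split torus}}1-2\,\mathrm{Ind}_{\text{Borel}}1+1
\]
of $\PGL_2(\mathbb F_p)$. Its inner products with the trivial and Steinberg characters are $1-2+1$ and $2-2+0$. These are the only representations of $\PGL_2(\mathbb F_p)$ that occur in a $\pi_p$ of conductor at most $p$.

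Thus the only newforms that contribute to $F_k(\phi)$ have level $d_BM/r$, with $r$ a product of primes $p\|M$. The form $F_k(\phi)$ has trivial character and level exactly divisible by each such prime and by each $p\mid d_B$. Its coefficients vanish at the multiples of any $p$ with $p^2\mid M$, as do those of $\Phi_\varphi$. Let $\Pi_p$ be the orthogonal projection onto the $p$-new subspace. By Atkin--Lehner theory,
\begin{equation}\label{eq:seesaw}
\tfrac12\prod_{p\|M}\Pi_p\,F_k(\phi)=\sum_{\varphi\in\F_M}\mu_\varphi(\Psi_k)\Phi_\varphi.
\end{equation}

\subsection{Removal of oldforms}
Let $p\|M$. We claim that, for any data at the other primes,
\begin{equation}\label{eq:traces}
\ee F_k(f_1)=(\nu_k-1)F_k(f_0),\qquad\ee'F_k(f_1)=0.
\end{equation}
Let $|v|=1$ and $\mathcal O=R_p\cap\mathcal O_v$. The Fourier transform of $1_{\mathcal O}$ is $p^{-1}1_{\mathcal O^\vee}$, where $p\mathcal O^\vee$ is the radical of $\mathcal O$. The elements of $\mathcal O^\vee$ of integral norm form the set $R_p\cup\mathcal O_v$. Using the coset representatives $1$ and $n(b)w$, $b\bmod p$, we get $(p+1)\ee1_{\mathcal O}=f_0+f_0^v$. Summing over $v$ gives the first identity.

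The representatives $n(b/p)$ and $t(p^{-1})w$ give
\[
(p+1)\ee'f_1(\alpha)=p\,f_1(\alpha)1_{p\mid\nr\alpha}+p^2\hat f_1(\alpha/p).
\]
The first term is $p(p-1)$ on $pR_p$, is $-p$ on elements with nonzero nilpotent reduction, and vanishes elsewhere. The second term is its negative. This proves \eqref{eq:traces}.

The $p$-old space is the sum of the images of $\ee$ and $\ee'$. On the image of $\ee$, the operator $\ee\ee'$ equals $T_p^2/(p+1)^2$, so its norm there is at most
\begin{equation}\label{eq:gap}
4p/(p+1)^2\leq p^{-1/6}.
\end{equation}
It follows that
\[
\Pi_pF_k(f_1)=F_k(f_1)+(1-\nu_k)(1-\ee')\sum_{i\geq0}(\ee\ee')^iF_k(f_0).
\]
Indeed, the added term is old, and by \eqref{eq:traces} the right side is killed by $\ee$ and $\ee'$. Pair this with $F_l(f_1)$ and use \eqref{eq:traces} again. Doing so at every $p\|M$ gives $\langle\prod\Pi_pF_k(\phi),F_l(\phi)\rangle=\mathcal H(\Omega)$. Now \eqref{eq:alg} follows from \eqref{eq:seesaw}, \eqref{eq:kappa} and Parseval's formula.

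\section{Computation of the main term}\label{sec:mt}

By \eqref{eq:rallis} we may take $k=l$, and we drop the index. Since $L_p(\Psi,\frac12)=p/(p+1-a)$, the identity \eqref{eq:mt} amounts to
\begin{equation}\label{eq:local}
\frac{p+1-a}{p-1}\,[\Omega_p]=\begin{cases}\gamma(p^n)&\text{if }n\geq2,\\ \zeta_p(2)\gamma(p)&\text{if }n=1.\end{cases}
\end{equation}
Put $\Lambda:=Z(p^{-1})=(p^2-1)/(p(p+1-a))$.

\subsection{Correlations}
Let $|v|=m\geq1$. In a suitable basis, $R_p\cap\mathcal O_v$ consists of the matrices $\left(\begin{smallmatrix}x&b\\p^mc&x'\end{smallmatrix}\right)$ and has volume $p^{-m}$. On this order, each of $f_1,\tilde f_2,f_2^\times$ depends only on $x,x',b$ modulo $p$. Its conjugate at $v$ is the same function of $x,x',c$. The averages over $b$ are respectively
\[
0,\qquad(1-1/p)(p1_{x\equiv x'}-1),\qquad1_{p\nmid xx'}\bigl((p-1)1_{x\equiv x'}-1\bigr).
\]
Together with the table above, this gives the values of $\int f^vf$:
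\[
\begin{array}{c|ccc}
f&f_1&\tilde f_2&f_2^\times\\ \hline
m=0&2(p-1)/p&(p+1)(p-1)^2p^{-2}&(p+1)(p-1)^3p^{-3}\\
m\geq1&0&(p-1)^3p^{-m-2}&(p-2)(p-1)^2p^{-m-2}
\end{array}
\]
Therefore $[f_1,f_1]=2(p-1)/p$, and
\[
[\tilde f_2,\tilde f_2]=\frac{(p-1)^2}{p^2}\bigl(2+(p-1)\Lambda\bigr),\qquad
[f_2^\times,f_2^\times]=\frac{(p-1)^2}{p^3}\bigl(2p-1+p(p-2)\Lambda\bigr).
\]

For $m=1$ we have $f_1f_1^v=1_{x\equiv x'}(p1_{p\mid b}-1)(p1_{p\mid c}-1)$. This function has squared $L^2$-norm $(p-1)^2/p^2$. Its Fourier transform is supported on elements of $B_p^\times$ that reverse the edge from the origin to $v$. The functions attached in this way to distinct edges are thus orthogonal, and Lemma \ref{lem:tree} gives
\[
[f_3,f_3]=p^{-2}(p-1)^2(p+1+a).
\]
The same lemma gives $[f_n,f_n]=p[\tilde f_{n-2},\tilde f_{n-2}]$ for $n\geq4$. For $n\geq3$, the repeated eigenvalue gives $[f_n^\times,f_n^\times]=(1-1/p)[f_n,f_n]$. These formulas prove \eqref{eq:local} for $n\geq2$.

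\subsection{The case $n=1$}
We have $\omega(t(p^{-s}))f_0=p^{2s}1_{p^sR_p}$, so
\[
c_s:=[\omega(t(p^{-s}))f_0,f_0]=p^{-2s}\sum_v\Xi_k(v)p^{-\max(0,|v|-s)}\ll p^{-s}.
\]
The operator $\ee\ee'$ performs two steps of the simple random walk on the tree of $\SL_2(\Q_p)$. Hence $[(\ee\ee')^if_0,f_0]$ is the expectation of $c_s$, where $2s$ is the distance travelled after $2i$ steps. Comparison with $\Xi$ gives
\begin{equation}\label{eq:gap2}
[(\ee\ee')^if_0,f_0]\ll\bigl(4p/(p+1)^2\bigr)^i\leq p^{-i/6}.
\end{equation}
The walk visits its starting point $p/(p-1)$ times on average, and each sphere of positive radius $(p+1)/(p-1)$ times. Summing over $s$ and using \eqref{eq:Z}, we find
\[
\sum_{i\geq0}[(\ee\ee')^if_0,f_0]=\frac{(p^2+1)Z(p^{-1})-pZ(p^{-2})}{(p-1)^2}=\frac{(p^2+1)(p-1)}{p(1-\nu)(p^2-p+1-p\nu)}.
\]
Subtracting $(1-\nu)^2$ times this from $[f_1,f_1]$ gives
\[
[\Omega_p]=\frac{(p-1)^3(p+1+a)}{p(p^3+1-pa)},
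\]
which is \eqref{eq:local} for $n=1$.

\section{Growth of ternary theta lifts in the cusps}\label{sec:cusp}

\begin{proposition}\label{prop:cusp}
Let $\phi''$ have complexity $Q$, let $r\mid Q$, and put $h=h_k(\phi'')$. The $U_r$-average of $|h|^2$ is given by the $\SL_2(\Z)$-invariant function
\[
\rho(z):=\int_{U_r}\bigl|h_k(\omega(u)\phi'')(z/r)\bigr|^2\,du.
\]
It satisfies $\rho(z)\ll Q^\eps y^{1/2}\|h\|^2$ for $y\geq\sqrt3/2$. Moreover,
\[
\|\rho\|_2\ll Q^\eps\|h\|^2,\qquad\|\rho\|_\infty\ll Q^{O(1)}\|h\|^2.
\]
\end{proposition}

\begin{proof}
Normalize $\|h\|=1$, so that $\rho$ has mean one. Let $c_u(\xi)$ be the coefficient of $y^{3/4}q^\xi$ in $h_k(\omega(u)\phi'')$. The constant term of $\rho$ is
\[
\rho_0(y)=y^{3/2}\sum_{\xi>0}\xi^{1/2}m(\xi)e^{-4\pi\xi y},\qquad
m(\xi):=r^{-3/2}\xi^{-1/2}\int_{U_r}|c_u(r\xi)|^2\,du.
\]
Here $\xi\in Q^{-C}\Z$ for some absolute integer $C\geq1$. The strip $0\leq x<1$, $y>1$ embeds in the modular surface, so
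\begin{equation}\label{eq:siegel}
\sum_{\xi\leq1}m(\xi)\ll\int_1^\infty\rho_0(y)\,\frac{dy}{y^2}\ll1.
\end{equation}

\emph{Hecke relations.} Call $\xi$ reduced if it has valuation $0$ or $1$ at every prime $\ell\nmid Q$. Each index is uniquely $\xi n^2$ with $\xi$ reduced and $(n,Q)=1$. We claim that
\begin{equation}\label{eq:hecke}
m(\xi n^2)=m(\xi)\frac{b_\xi(n)^2}{n},\qquad b_\xi(n):=\sum_{s\mid n}\mu(s)\Bigl(\frac{-r\xi}{s}\Bigr)a_k(n/s).
\end{equation}
The number $c_u(r\xi n^2)$ is the coefficient at $r\xi$ attached to the function $(\omega(u)\phi'')(n\,\cdot)$. At the primes dividing $Q$, this dilation is the action of $t(n)$, up to a root of unity. It is absorbed by the integral over $U_r$.

At $\ell\nmid Q$ we use Eichler's commutation relation: for $\beta\in B_\ell^0$ of integral norm,
\[
\sum_{|v|=1}1_{\mathcal O_v}(\beta)=1_{\ell^{-1}R_\ell}(\beta)+\Bigl(\frac{-\nr\beta}{\ell}\Bigr)1_{R_\ell}(\beta)+\ell\,1_{\ell R_\ell}(\beta).
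\]
Let $C_j$ be the coefficient at $r\xi$ when the component at $\ell$ is the characteristic function of $\ell^{-j}R_\ell^0$. Then $C_{-1}=0$, and
\[
a_k(\ell)C_j=C_{j+1}+1_{j=0}\Bigl(\frac{-r\xi}{\ell}\Bigr)C_j+\ell C_{j-1}\qquad(j\geq0).
\]
Hence $C_j=b_\xi(\ell^j)C_0$, which proves \eqref{eq:hecke}.

\emph{Comparison of scales.} Put $G_\xi(t):=\sum_{n\leq t,\,(n,Q)=1}b_\xi(n)^2/n$. Uniformly in $\xi$ and $1\leq t\leq Q^C$,
\[
Q^{-\eps}t\ll G_\xi(t)\ll Q^\eps t.
\]
The upper bound follows from $b_\xi(n)\ll n^{1/2+\eps}$. For the lower bound, note first that $G_\xi(t)\geq1$. Next, $b_\xi(\ell)=a_k(\ell)+O(1)$, and $\sum_{\ell\leq t}a_k(\ell)^2/\ell\sim t/\log t$ by \cite{Ra}. So $G_\xi(t)\geq ct/\log(2t)-O(\log Q)$ with $c>0$. Together these give the claim.

For $X\leq1$ we deduce from \eqref{eq:hecke} and \eqref{eq:siegel} that
\begin{align*}
\sum_{\xi\leq X}m(\xi)&=\sum_{\substack{\xi\leq X\\ \text{reduced}}}m(\xi)\,G_\xi\bigl(\sqrt{X/\xi}\bigr)
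\ll Q^\eps X^{1/2}\sum_{\substack{\xi\leq1\\ \text{reduced}}}m(\xi)\,G_\xi\bigl(\sqrt{1/\xi}\bigr)\\
&=Q^\eps X^{1/2}\sum_{\xi\leq1}m(\xi)\ll Q^\eps X^{1/2}.
\end{align*}

\emph{Conclusion.} Let $y\geq2$. By dyadic summation, the terms $\xi\leq1$ contribute $O(Q^\eps y^{1/2})$ to $\rho_0(y)$. The terms $\xi>1$ are decreasing for $y\geq1$, so they contribute at most $\int_1^2\rho_0\ll1$. Since every $\xi$ is at least $Q^{-C}$, we also have $\rho_0(y)\ll\rho_0(Q^C)e^{-y/Q^C}$ for $y\geq Q^C$.

Finally, $y^{-3/2}\rho$ is subharmonic. Therefore $\rho(z)\ll\int_{y-1/2}^{y+1/2}\rho_0$ for $y\geq\sqrt3/2$, and for $y\leq3$ this integral is $O(1)$ because $\rho$ has mean one. Thus $\rho(z)\ll Q^\eps y^{1/2}e^{-y/Q^C}$, which implies all three bounds.
\end{proof}

\section{Proof of the analytic input}\label{sec:an}

\subsection{Elementary pairs}
For a function $u$ on $B_p^0$ put $Du:=p^2u(\cdot/p)$, so that $\|Du\|^2=p\|u\|^2$. We call a pair $(\phi_1,\phi_2)$ of functions on $B_p$ \emph{elementary}, and assign it a \emph{cost}, in the following cases.
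\begin{enumerate}
\item[(A)] $\phi_i=\omega(g_i)\phi_i^0$, where $\phi_i^0=1_{R_p}$ if $p$ is odd and $\phi_i^0$ lies in a fixed finite set if $p=2$. The cost is $1$.
\item[(B)] $p\nmid2d_B$ and $\phi_i=1_{\Z_p}\otimes u_i$. The pair has \emph{depth} $j$ if $j=0$, or if both $u_i$ are supported on $\nr^{-1}(p^{2j}\Z_p)$. The cost is $(j+1)p^{-j}\|u_1\|\|u_2\|$.
\item[(C)] $p=2$ and $\phi_1=\phi_2=1_{\Z_2^\times}\otimes D^ju$, with $u$ in a fixed finite set. The cost is $j+1$.
\end{enumerate}

\begin{proposition}\label{prop:error}
Let $\phi_1,\phi_2$ be factorizable, with elementary local pairs of cost $c_p$. Suppose that all the functions and group elements involved have complexity $Q$, and that $p^j\mid Q$ in cases {\rm(B)} and {\rm(C)}. Then
\[
\mathcal E(\phi_1,\phi_2)\ll Q^\eps\prod_{p\mid Q}c_p.
\]
\end{proposition}

\begin{proof}
After splitting the components at $2$ into boundedly many terms, we may assume that $F_k(\phi_1)=\theta_1h_1$ and $F_l(\phi_2)=\theta_2h_2$. Put $A:=\theta_1\overline{\theta_2}$ and $\Phi:=h_1\overline{h_2}$, so that $\mathcal E=\int(A-\int A)\Phi$. Write $\htt(z):=\max_{\gamma\in\SL_2(\Z)}\mathrm{Im}(\gamma z)$.

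\emph{Truncation.} Each $\theta_i$ is a translate of one of finitely many theta functions, and these are $O(\htt^{1/4})$. Hence the set where $|A|>t$ has measure $O(t^{-2})$, uniformly in the translates. Let $Y$ be a large fixed power of $Q$. Let $A^\sharp$ equal the constant term of $A$ in each cuspidal region $\htt>Y$, and zero elsewhere.

At every cusp, $\theta_i$ has frequencies in $Q^{-O(1)}\Z$ and coefficients at most $Q^{O(1)}$. Therefore
\[
A-A^\sharp\ll\min\bigl(1+|A|,\,Q^{O(1)}Y^{1/2}\bigr),\qquad\|A^\sharp\|_1\ll Q^{O(1)}Y^{-1/2}.
\]
Let $A^0$ be $A-A^\sharp$ minus its mean. Then $\|A^0\|_2^2\ll\log Q$. Proposition \ref{prop:cusp} gives $\|\Phi\|_\infty\ll Q^{O(1)}\|h_1\|\|h_2\|$, so
\[
\mathcal E=\int A^0\Phi+O\bigl(Q^{-1}\|h_1\|\|h_2\|\bigr).
\]
This error is acceptable by \eqref{eq:hnorm}.

The product $A$ of two elementary theta functions is orthogonal to all cusp forms \cite[Theorem 2]{N5}. So is $A^\sharp$. Thus $A^0$ lies in the continuous spectrum, which is tempered at every prime. It is invariant under $\SL_2(\Z_p)$ at the primes of type (B).

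\emph{Averaging.} At a prime of type (B), we may replace $A^0$ by its average over $n(p^{-2j}\Z_p)$. Indeed, that group fixes $\Phi$ if $j\geq1$, and it fixes $A^0$ if $j=0$. The translates $A_v$ of $A^0$ are indexed by the even vertices of the tree of $\SL_2(\Q_p)$. Let $v_s$ be the vertex fixed by $U_{p^s}$, and let $\Sigma_s(v)$ be the sum of the translates over the sphere of radius $s$ about $v$. The average runs over the $p^{2j}$ vertices at distance $2j$ from $v_{2j}$ and $2j+1$ from $v_{2j+1}$. By telescoping it equals
\[
p^{-2j}\sum_{s=0}^j\Sigma_{2s}(v_{2j})-p^{-2j}\sum_{s=1}^j\Sigma_{2s-1}(v_{2j+1}).
\]
Spherical matrix coefficients of a tempered representation are bounded by $\Xi$, so $\|\Sigma_s(v)\|_2\ll(s+1)p^{s/2}\|A^0\|_2$. Each of the two terms therefore has norm $O((j+1)p^{-j}\|A^0\|_2)$. Each is invariant under a maximal compact subgroup of $\SL_2(\Q_p)$.

In case (C), there is a fixed compact open subgroup $U$ that fixes $A^0$ and whose conjugate by $t(2^{-j})$ fixes $\Phi$. By the bound for tempered matrix coefficients \cite{CHH}, averaging $A^0$ over that conjugate multiplies its norm by $O((j+1)2^{-j})$.

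These operations commute. So $\int A^0\Phi$ is a sum of $O(Q^\eps)$ integrals $\int A'\Phi$, where
\[
\|A'\|_2\ll Q^\eps\prod_{\text{(B), (C)}}(j+1)p^{-j},
\]
and $A'$ is invariant under a product $U'$ of maximal compact subgroups over the primes of type (B).

\emph{Conclusion.} Let $\rho_i'$ be the $U'$-average of $|h_i|^2$. By Cauchy--Schwarz,
\[
\Bigl|\int A'\Phi\Bigr|\leq\|A'\|_2\,\|\rho_1'\|_2^{1/2}\|\rho_2'\|_2^{1/2}.
\]
At the remaining primes, translate each $h_i$ separately so as to remove $g_i$ or $t(2^{-j})$. This preserves $\|\rho_i'\|_2$. It makes $\rho_i'$ invariant under a subgroup of bounded index in some $U_r$ with $r\mid Q^3$, so $\rho_i'$ is at most a constant times its $U_r$-average. Proposition \ref{prop:cusp} now gives $\|\rho_i'\|_2\ll Q^\eps\|h_i\|^2$, and \eqref{eq:hnorm} completes the proof.
\end{proof}

\subsection{Decomposition of the local data}

\begin{lemma}\label{lem:decomp}
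Let $n\geq2$. For any data at the other primes, the pair $(f_n^\times,f_n^\times)$ may be replaced in $\mathcal E$ by a linear combination of elementary pairs of complexity $p^{O(n)}$ and total cost $O(n)$. The same holds for $(f_1,f_1)$ with $n=1$.
\end{lemma}

\begin{proof}
For $p=2$, the pair is of type (A) if $n\leq5$, and of type (C) if $n\geq6$ by Lemma \ref{lem:tree}. Let $p$ be odd. Then $f_n=1_{\Z_p}\otimes f_n''$, where $f_n''$ is the restriction to $B_p^0$. The pair $(f_1,f_1)$ has depth $0$ and cost $O(1)$ by \S\ref{sec:mt}.

Let $n\geq2$. The function $f_n^\circ:=f_n-f_n^\times$ is the average of $f_n$ over $n(p^{-1}\Z_p)$. Since $\mathcal E$ is invariant, we may replace $(f_n^\times,f_n^\times)$ by $(f_n,f_n)-(f_n^\circ,f_n^\circ)$.

\emph{The pair $(f_n,f_n)$.} By Lemma \ref{lem:tree}, $f_n''=D^ju$ with $j=\lfloor n/2\rfloor-1$ and $u\in\{f_2'',\tilde f_2'',f_3''\}$. Put
\[
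\mathcal N:=\{\beta\in R_p^0:p\mid\nr\beta\},\qquad\sigma:=f_1''+f_0''.
\]
Then $\|\sigma\|\ll1$. Since $\mathcal N\cap\mathcal O_v$ has volume $p^{-|v|-1}$, any invariant function bounded by $1_{\mathcal N}$ has norm $O(p^{-1/2})$.

The table gives $f_2''=Df_0''-\sigma-1_{\mathcal N}$. The function $f_3''$ has norm $O(p^{1/2})$ and is bounded by $1_{\mathcal N}$ away from $\nr^{-1}(p^2\Z_p)$. So in all cases
\[
u=u_0+u_1-1_{2\mid n}\,\sigma,\qquad\|u_0\|\ll p^{1/2},\qquad\|u_1\|\ll p^{-1/2}.
\]
Here $u_1$ is supported on $R_p^0$ and $u_0$ on $\nr^{-1}(p^2\Z_p)$, and $u_0=Df_0''$ when $n$ is even.

Apply $D^j$ and expand. The pair coming from $(u_0,u_0)$ has depth $j+1$, and the others have depth $j$. Each has cost $O(n)$, except for those coming from $(u_0,\sigma)$ and $(\sigma,u_0)$. For these, note that $Df_0''$ and $\sigma$ have Fourier transforms $p^{-1}1_{p^{-1}R_p^0}$ and $p^{-1}1_{p^{-1}\mathcal N}$. Hence $D^j\sigma$ is the average of $D^ju_0$ over $n^-(p^{2j+1}\Z_p)$, a group that fixes $1_{\Z_p}$. By invariance, both exceptional pairs may be replaced by the one coming from $(\sigma,\sigma)$.

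\emph{The pair $(f_n^\circ,f_n^\circ)$.} For $n\geq3$ we have $f_n^\circ=1_{p\Z_p}\otimes D^ju$, so
\[
\omega(t(p))f_n^\circ=1_{\Z_p}\otimes D^{j-1}u.
\]
If $j\geq1$, this has just been treated. If $j=0$, it gives a pair of depth $0$ and cost $\|D^{-1}u\|^2\ll1$. Finally,
\[
f_2^\circ=(1-1/p)\,\omega(t(p^{-1}))f_0-p^{-1}\sum_{b\bmod p}\omega(n(b/p))f_0,
\]
which leads to pairs of type (A) of total cost at most $4$.
\end{proof}

\subsection{Completion}
Expand $\Omega$. A term is specified by a set of primes $p\|M$ and an exponent $i_p\geq0$ for each of them. Put $J:=\prod p^{i_p}$. The pair $((\ee\ee')^if_0,f_0)$ is an average of pairs of type (A) and complexity $p^{O(i)}$. By Proposition \ref{prop:error} and Lemma \ref{lem:decomp}, the value of $\mathcal E$ on the term is $O((MJ)^\eps)$.

The case $J=1$, $k=l$, together with \eqref{eq:rallis}, shows that the forms to which the operators $(\ee\ee')^{i_p}$ are applied have norm at most $M^{O(1)}$. By \eqref{eq:gap} and \eqref{eq:gap2}, the values of $\mathcal H$ and $\mathcal M$ on the term are thus $O(M^{O(1)}J^{-1/6})$. A weighted geometric mean of the two bounds for $\mathcal E$ is $O(M^{O(\eps)}J^{-\eps})$. The sum of $J^{-\eps}$ over all terms is $\prod_{p\|M}O(1)\ll M^\eps$. This proves \eqref{eq:an}, and with it part (i) of Theorem \ref{thm:main}.

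\section{Prime power levels}\label{sec:pp}

\subsection{Poisson summation}
Fix $p$, and let $P\geq4$ be a power of $p$. Put $T:=4$ if $p$ is odd and $T:=1$ if $p=2$.

\begin{lemma}\label{lem:poisson}
For $i=1,2$ let $\theta_i=y^{1/4}\sum_{m\in\frac12\Z}\chi_i(m)q^{m^2}$, where $\chi_i$ is real, even, periodic modulo $p$ and supported on $p$-adic units. The average of $(\theta_1\overline{\theta_2})(z/P^2)$ over translations of $z$ by $T\Z$ is
\[
\sum_{c,d\in\Z}W(c,d)\exp\Bigl(-\frac{\pi P^2|pcz+d|^2}{4p^2y}\Bigr),
\]
where
\[
W(c,d):=\frac1p\sum_{n\in\frac12\Z/p\Z}\chi_1\bigl(n+\tfrac12cP^2\bigr)\chi_2(n)\,e\Bigl(-\frac{d(2n+cP^2/2)}{2p}\Bigr).
\]
Moreover, $W(0,0)=\langle\theta_1,\theta_2\rangle$.
\end{lemma}

\begin{proof}
The average keeps the pairs $(m,n)$ with $T(m^2-n^2)\in P^2\Z$. Since $m$ and $n$ are units, this means that $m\equiv\pm n\pmod{P^2/2}$ for exactly one sign. By evenness, both signs contribute equally. Write $m-n=cP^2/2$ and $m+n=r$. The average becomes
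\[
\frac{2\sqrt y}{P}\sum_ce^{-\pi c^2P^2y/4}\sum_r\chi_1(m)\chi_2(n)\,e(crx/2)\,e^{-\pi r^2y/P^2}.
\]
Now apply Poisson summation to $r$ in each class modulo $2p$. The last assertion is the inner product formula of \cite[Theorem 2]{N5}.
\end{proof}

\subsection{Proof of part (ii)}
We may assume that $n\geq8$. Put $P:=p^{\lfloor n/2\rfloor-1}$ if $p$ is odd and $P:=2^{\lfloor n/2\rfloor-2}$ if $p=2$. By Lemma \ref{lem:tree}, $F_k(f_n^\times)$ is a sum of at most two terms $P^{1/2}\theta(z)H(P^2z)$, one for each parity of the trace. Here $\theta$ is as in Lemma \ref{lem:poisson}, and $H$ is a cusp form of period $T$ taken from a fixed finite set.

Apply Lemma \ref{lem:poisson} to $\mathcal H(\Omega)$. The terms $(c,d)=(0,0)$ give exactly $\mathcal M(\Omega)$. For the others we have $|pcz+d|^2/y\geq1/\htt(z)$, so their sum is $O(\htt^{1/2}e^{-c_1P^2/\htt})$ with $c_1>0$. The cusp forms are $O(e^{-c_2\htt})$ with $c_2>0$. Hence $\mathcal E(\Omega)\ll e^{-c_3P}$ for some $c_3>0$. Since $P\asymp M^{1/2}$, part (ii) follows from \eqref{eq:alg} and \eqref{eq:mt}.

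\subsection{Unfolding}
Now let $d_B=23$ and $M=4^N$ with $N\geq4$. Then $P=2^{N-2}$ and $\kappa=23/(96\pi^4)$. The map $\alpha\mapsto2\alpha-\tr\alpha$ identifies $R_2/\Z_2$ with the lattice $S^0$ of matrices $\beta=\left(\begin{smallmatrix}a&2b\\2c&-a\end{smallmatrix}\right)$, $a,b,c\in\Z_2$. It takes $2\tilde f_2$ to
\[
g(\beta):=(-1)^{b+c}+(-1)^{a+c}+(-1)^{a+b},
\]
which is the function found in \cite{N1}. Put $H_k:=h_k(g)$, and let $\theta$ be the theta function of the odd integers. Lemma \ref{lem:tree} gives
\[
\tfrac12F_k(f_{2N}^\times)=P^{1/2}\theta(z)H_k(P^2z),
\]
and in Lemma \ref{lem:poisson} we have $W(c,d)=(-1)^d/2$.

Write each nonzero $(2c,d)$ as $\lambda(c',d')$, where $\lambda\geq1$ and $(c',d')$ is the bottom row of some $\gamma\in\SL_2(\Z)$. Let $c_{k,\gamma}(\xi)$ be the Fourier coefficients of $H_k|\gamma^{-1}$. We unfold, using $\int_0^\infty y^{-1/2}e^{-s/y-ty}\,dy=\sqrt{\pi/t}\,e^{-2\sqrt{st}}$, and obtain the exact formula
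\begin{equation}\label{eq:exact}
2^{-N}\bigl(\V_M^{kl}-\mathcal W_M^{kl}\bigr)=\frac{3}{8\pi\kappa}\,\mathbb E_\gamma\sum_{\lambda\geq1}s_\gamma(\lambda)\sum_{\xi>0}\frac{c_{k,\gamma}(\xi)\overline{c_{l,\gamma}(\xi)}}{\sqrt\xi}\,e^{-\pi P\lambda\sqrt\xi}.
\end{equation}
Here $\mathbb E_\gamma$ is the average over a fixed congruence quotient of $\SL_2(\Z)$. The factor $s_\gamma(\lambda)$ is $1_{2\mid\lambda}$ for odd $c'$ and $(-1)^\lambda$ for even $c'$.

\subsection{The smallest frequency}
The exponent in \eqref{eq:exact} equals $-\eta2^N\sqrt{92\lambda^2\xi}$. The frequencies $\xi$ are norms of elements in the support of $\omega(\gamma)$ applied to the data defining $H_k$. They are integral away from $2$ and $23$.

At $23$, they are integral if $23\mid c'$. Otherwise the local function has absolute value $23^{-1}$ on the dual lattice $23^{-1}\{\beta\in R_{23}^0:23\mid\nr\beta\}$ and vanishes elsewhere. So $23\xi$ is always $23$-integral. At $2$ there are three cases.

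\emph{$c'$ odd.} The local function has the same absolute value as $\hat g$. This equals $32^{-1/2}$ at $\tau/4$ for $\tau\in R_2^0\setminus S^0$ of odd norm, and vanishes elsewhere. So $16\xi$ is a $2$-adic unit.

\emph{$2\|c'$.} By the Bruhat decomposition, the support is twice that of the Fourier transform of
\[
(-1)^{\nr\beta}g(\beta)=(-1)^{a+b+c}+(-1)^b+(-1)^c.
\]
It consists of elements $\tau/2$ with $\tau\in R_2^0$ of even norm. So $2\xi$ is $2$-integral.

\emph{$4\mid c'$.} The Fourier transform of $\omega(n^-(c'/d'))g$ is periodic modulo $\frac12S^0$. The support thus lies in the dual lattice $R_2^0$, and $\xi$ is $2$-integral.

It follows that $92\lambda^2\xi\geq2$ in every nonzero term of \eqref{eq:exact}, except when
\[
(c',46)=1,\qquad\lambda=2,\qquad\xi=\frac1{16\cdot23}.
\]
The coefficients grow polynomially, so the other terms contribute $O(e^{-\sqrt2\eta2^N})$.

The condition $(c',46)=1$ holds for a proportion $23/36$ of the $\gamma$. For these $\gamma$, up to a root of unity independent of $k$,
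\[
c_{k,\gamma}(\xi)=\frac{m_k}{23\sqrt{32}},\qquad
m_k:=\sum_{E\in\mathbf Y}\frac{\Psi_k(E)}{w_E}\,\#\{\tau\in R_E^0:\nr\tau=23,\ \tau\notin\Z+2R_E\}.
\]
The coefficient of $e^{-\eta2^N}$ in \eqref{eq:exact} is therefore
\[
\frac{3}{8\pi\kappa}\cdot\frac{23}{36}\cdot\frac{4\sqrt{23}}{32\cdot23^2}\,m_km_l=\frac{\pi^3m_km_l}{8\cdot23^{3/2}}.
\]

\subsection{Completion of the calculation}
It remains to show that $m_k=2b_k$. Identify $\mathbf Y$ with the set of supersingular elliptic curves in characteristic $23$ \cite{Gr}. These have $j=1728,19,0$ and $w_E=2,1,3$.

The $2$-isogenies from $j=0$ all lead to $54000\equiv19$. Those from $j=1728$ lead once to $1728$ and twice to $66^3\equiv19$. Together with $\int\Psi_k=0$, this gives $a^2+a=1$ for $a=a_k(2)$, and
\[
\bigl(\Psi_k(1728),\Psi_k(19),\Psi_k(0)\bigr)=(-2-2a,\ a,\ 3)/\sqrt{8+a}.
\]

The order $R_E$ has $2w_E$ elements of norm $23$, all of trace zero. They are the Frobenius endomorphisms of the two $\mathbb F_{23}$-forms of $E$, and each form accounts for $w_E$ of them. Such an element lies in $\Z+2R_E$ exactly when the form has rational $2$-torsion subgroup $E[2]$. This holds for one of the curves $y^2=x^3\pm x$. It holds for both forms of $y^2=x(x-1)(x-3)$, which has $j=19$. It holds for neither form with $j=0$, because $23\equiv2\pmod3$. Hence
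\[
m_k=\Psi_k(1728)+2\Psi_k(0)=\frac{2(2-a)}{\sqrt{8+a}}=2b_k.
\]
Since $\gamma_k(4^N)=2^{N-5}(15-4a)$, part (iii) follows. \qed

\end{document}
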